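\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}

\DeclareMathOperator\tr{tr}
\DeclareMathOperator\adj{adj}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\setlist[enumerate]{label=(\alph*),itemsep=0pt}

\begin{document}

\title{Equiangular lines in dimensions 14, 16, 19 and 20 without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Greaves, Syatriadi and Yatsyna proved that the largest equiangular line systems in $\R^{14}$ and $\R^{16}$ have $28$ and $40$ lines, and that those in $\R^{19}$ and $\R^{20}$ have at most $74$ and $94$ lines.
We give a proof of all four statements that can be checked by hand.
It uses the lattice spanned by the lines, and needs no computer enumeration and no nonexistence theorem for strongly regular graphs.
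\end{abstract}

\section{Introduction}

An \textbf{equiangular line system} is a family of lines through the origin of $\R^d$ in which every two lines meet at one common angle.
Let $N(d)$ denote the largest size of such a family.
The study of $N(d)$ began with Haantjes~\cite{haantjes} and was developed by van Lint, Lemmens and Seidel~\cite{LS,vLS}, whose work left $d=14$ as the first open case.
That case was settled, along with three other statements, by Greaves, Syatriadi and Yatsyna.

\begin{theorem}[\cite{GSY}]\label{thm:main}
$N(14)=28$, $N(16)=40$, $N(19)\leqslant 74$ and $N(20)\leqslant 94$.
\end{theorem}

The proof in~\cite{GSY} generates $69$ candidate characteristic polynomials by computer and eliminates them through further enumerations and linear programming certificates.
Two of the candidates also require the computer searches of Azarija and Marc~\cite{AM75,AM95} for strongly regular graphs on $75$ and $95$ vertices.
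In this paper we prove Theorem~\ref{thm:main} without machine computation.
We rely only on the reduction to the angle $\arccos(1/5)$ in~\cite{LS} and on textbook facts about lattices and quadratic forms.

Table~\ref{tab:known} shows the present state of the problem in nearby dimensions.
The value of $N(17)$ is from~\cite{GSY2}.
The values for $d=18,19,20$ are from a recent preprint of Djaljapayan, Liao and Yu~\cite{DLY}, and $N(19)$ was found independently by Greaves, Phan and Zhu~\cite{GPZ}.
These two papers use computer-generated certificates.
Their results are stronger than the last two bounds of Theorem~\ref{thm:main}, and we do not reprove them.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccccccc}
$d$ & 7--14 & 15 & 16 & 17 & 18 & 19 & 20 & 21 & 22 & 23\\\hline
$N(d)$ & 28 & 36 & 40 & 48 & 57 & 72 & 90 & 126 & 176 & 276
\end{tabular}
\caption{The values of $N(d)$ for $7\leqslant d\leqslant 23$.}
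\label{tab:known}
\end{table}

The lower bounds in Theorem~\ref{thm:main} are classical~\cite{LS}, and examples are quickly described.
The permutations of $(3,3,-1,\dots,-1)\in\R^8$ span $28$ equiangular lines.
For $40$ lines, regard a Latin square of order $6$ as $36$ triples on $18$ points (its rows, columns and symbols), and add the triples of symbols $123$, $145$, $246$, $356$.
Two of these triples $T$ share at most one point, so the vectors $\mathbf 1_T-\frac16\mathbf 1$ span equiangular lines.
They are orthogonal to $\mathbf 1$ and to $\mathbf 1_{\rm rows}-\mathbf 1_{\rm columns}$, and hence lie in a space of dimension $16$.
It remains to exclude $n$ equiangular lines in $\R^d$ for
\begin{equation}\label{eq:pairs}
(n,d)\in\{(29,14),\ (41,16),\ (75,19),\ (95,20)\}.
\end{equation}

As in~\cite{GKMS,GSY}, the inequality of arithmetic and geometric means forces the Gram matrix to have a positive integer eigenvalue.
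Instead of listing the possibilities for the other eigenvalues, we project the lines onto this eigenspace.
The projections fall into very few cosets of an even lattice.
This leaves only a few possibilities for their lengths, and counting then gives a contradiction.
For $d=19$ and $d=20$ one possibility survives, in which a further line can be added.
We exclude the enlarged systems by looking at the roots of a Niemeier lattice.

Several ingredients come from earlier work.
The congruences for characteristic polynomials behind Lemma~\ref{lem:parity}(a),(b) are due to Greaves and Yatsyna~\cite{GY}, and~\cite{GSY} uses them to constrain projections onto eigenspaces.
The determinant and signature of an even lattice, and Hermite's inequality, are applied to candidate polynomials in~\cite{GPZ}; related arguments for spherical designs appear in~\cite{BMV}.
Bounding a glue group by a resultant is a familiar device, see for example~\cite{McM}.
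Other results on completing equiangular line systems are in~\cite[Lemma 2.8]{GPZ} and~\cite{completion}.
The embedding in a Niemeier lattice through a vector of norm $6$, the adjunction of a root when $d=19$, and the use of the Golay code all appear in~\cite{DLY}, as do estimates like those of Lemma~\ref{lem:short}.
Our contribution is the glue argument of Section~\ref{sec:glue} with its applications, and the observation that for $76$ or $96$ lines only one Niemeier lattice needs to be examined.

Section~\ref{sec:prelim} fixes notation and collects the quoted results.
Section~\ref{sec:glue} introduces the glue group of an eigenvalue.
Dimensions $19$ and $20$ are treated in Section~\ref{sec:1920}, and dimensions $14$ and $16$ in Section~\ref{sec:1416}.

\section{Preliminaries}\label{sec:prelim}

The \textbf{norm} of a vector $x$ means $|x|^2=(x,x)$.
A number is \textbf{half-odd} if it lies in $\frac12+\Z$.

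\subsection{The frame operator}

\begin{theorem}[{\cite[Theorems 3.4 and 4.5]{LS}, \cite[Lemma 6.1]{vLS}}]\label{thm:angle}
Consider $n>2d$ equiangular lines in $\R^d$ with angle $\arccos(1/q)$.
Then $q$ is an odd integer.
If $q=3$ then $n\leqslant\max(28,2d-2)$, and if $q^2>d$ then $n\leqslant d(q^2-1)/(q^2-d)$.
\end{theorem}

For the pairs in~\eqref{eq:pairs} this gives $q=5$.
We may therefore span the lines by vectors $u_1,\dots,u_n$ with
\[
|u_i|^2=\tfrac52,\qquad (u_i,u_j)=\pm\tfrac12\quad(i\ne j).
\]
We change the signs of the $u_i$ whenever it is convenient.
The \textbf{frame operator} $F=\sum_i u_iu_i^\top$ satisfies
\[
\tr F=\frac{5n}2,\qquad (u_i,Fu_i)=\frac{n+24}4,\qquad \tr F^2=\frac{n(n+24)}4 .
\]
These identities give Table~\ref{tab:traces}.
Its last row shows that all eigenvalues of $F$ lie strictly between $0$ and $n/2$.
In particular the $u_i$ span $\R^d$.

\begin{table}[ht]
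\centering
\begin{tabular}{c|ccccc}
$(n,d)$ & $(29,14)$ & $(41,16)$ & $(41,16)$ & $(75,19)$ & $(95,20)$\\
$\lambda$ & $5$ & $6$ & $7$ & $10$ & $12$\\\hline
$\tr(F-\lambda I)$ & $5/2$ & $13/2$ & $-19/2$ & $-5/2$ & $-5/2$\\
$\tr(F-\lambda I)^2$ & $37/4$ & $49/4$ & $61/4$ & $25/4$ & $25/4$
\end{tabular}
\caption{Traces of shifts of the frame operator.}
\label{tab:traces}
\end{table}

\subsection{Lattices}

A lattice is \textbf{integral} if all its inner products are integers, and \textbf{even} if all its norms are even integers.
We write $\Gamma^*$ for the dual of a lattice $\Gamma$ in its real span, and $\det\Gamma$ for its Gram determinant.

Let $L=\sum_i\Z u_i$.
If $x=\sum_i c_iu_i$ with $c_i\in\Z$, and $c=\sum_i c_i$, then
\[
(x,u_j)\equiv c/2\pmod 1,\qquad |x|^2\equiv c^2/2\pmod 2 .
\]
Call $x$ \textbf{even} or \textbf{odd} according to the parity of $c$.
Even vectors have even norm and lie in $L^*$.
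Odd vectors have norm $\frac12$ modulo $2$ and half-odd inner product with every $u_j$.

\begin{lem}\label{lem:short}
Let $\lambda_{\max}$ be the largest eigenvalue of $F$.
\begin{enumerate}
\item If every $(y,u_i)$ is half-odd, then $|y|^2\geqslant n/(4\lambda_{\max})$.
For the pairs in~\eqref{eq:pairs} this exceeds $\frac12$, so odd vectors of $L$ have norm at least $\frac52$.
\item If $0\ne y\in L^*$ and $Fy=\lambda y$, then $|y|^2\geqslant 2-4/\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $a_i=(y,u_i)$ and $k=\sum a_i^2=(y,Fy)$.
In (a) we have $k\geqslant n/4$.
In (b) the $a_i$ are integers, so
\[
\lambda k=|Fy|^2=\Bigl|\sum a_iu_i\Bigr|^2\leqslant 2k+\tfrac12\Bigl(\sum|a_i|\Bigr)^2\leqslant 2k+\tfrac12k^2 .
\]
Hence $\lambda|y|^2=k\geqslant2\lambda-4$.
\end{proof}

If $\Gamma$ is even, then norms are well defined modulo $2$ on $\Gamma^*/\Gamma$.
Inner products are well defined modulo $1$ and give a nondegenerate pairing.
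The \textbf{$2$-rank} of a finite abelian group $G$ is the dimension of $G/2G$.
We use the following standard facts~\cite{Cassels,CS,MH}.

\begin{theorem}\label{thm:lattices}
Let $\Gamma$ be a positive definite lattice of rank $m\geqslant1$.
\begin{enumerate}
\item If $\Gamma$ is even, then the $2$-rank of $\Gamma^*/\Gamma$ has the parity of $m$.
If also $\det\Gamma$ is odd, then $\det\Gamma\equiv(-1)^{m/2}\pmod 4$.
\item {\rm(Milgram)} If $\Gamma$ is even, then $\sum_{\gamma\in\Gamma^*/\Gamma}e^{\pi \mathrm i|\gamma|^2}=\sqrt{\det\Gamma}\;e^{\pi \mathrm i m/4}$.
\item {\rm(Hermite)} Some nonzero vector of $\Gamma$ has norm at most $(4/3)^{(m-1)/2}(\det\Gamma)^{1/m}$.
\end{enumerate}
\end{theorem}

\section{The glue group of an eigenvalue}\label{sec:glue}

In this section $(n,d)$ is one of the pairs in~\eqref{eq:pairs}, so $n$ is odd.
Fix an integer $\lambda\geqslant5$ and put
\[
A=F-\lambda I,\qquad U=\ker A,\qquad Y=U^\perp,\qquad m=\dim U,\qquad r=d-m,\qquad D=2\,\bigl|\det (A|_Y)\bigr| .
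\]
We allow $m=0$.
The inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
D\leqslant 2\,(\tr A^2/r)^{r/2}.
\end{equation}
Write $u_i=b_i+p_i$ with $b_i\in U$ and $p_i\in Y$.
Then $F$ acts as $\sum b_jb_j^\top$ on $U$ and as $\sum p_jp_j^\top$ on $Y$, so
\begin{equation}\label{eq:frame}
\sum_j|b_j|^2=\lambda m,\qquad \sum_j(b_i,b_j)^2=\lambda|b_i|^2,\qquad \sum_j(p_i,p_j)^2=\frac{n+24}4-\lambda|b_i|^2 .
\end{equation}
Since $F$ preserves $\Q L$, both $\Lambda=\sum_i\Z b_i$ and $\Lambda_0=L\cap U$ are lattices of rank $m$, and $\Lambda^*=L^*\cap U$.
We call $G=\Lambda/\Lambda_0$ the \textbf{glue group} of $\lambda$, and its elements \textbf{classes}.

\subsection{Divisibility}

Let $z=\frac12\sum_i u_i$.
The vector $2z$ is odd, so $z\notin L$, and $L$ has index $2$ in $L^+=L\cup(z+L)$.
All coefficients in $Fu_i=\sum_j(u_i,u_j)u_j$ are half-odd.
Therefore
\begin{equation}\label{eq:coset}
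Ax\in z+L\quad\text{for every odd }x\in L .
\end{equation}
In particular no odd vector lies in $U$, and every $p_i$ is nonzero.

\begin{lem}\label{lem:glue}
The lattice $\Lambda_0$ is even, $\lambda\Lambda_0^*\subseteq\Lambda\subseteq\Lambda_0^*$, and
\[
D=|G|\cdot[L^+\cap Y:AL].
\]
In particular $D$ is a positive integer divisible by $|G|$.
\end{lem}
\begin{proof}
The vectors of $\Lambda_0$ are even, so $\Lambda_0$ is an even lattice contained in $\Lambda^*$.
For $y\in\Lambda^*$ we have $\lambda y=\sum(y,u_i)u_i\in\Lambda_0$.
Dualising $\lambda\Lambda^*\subseteq\Lambda_0\subseteq\Lambda^*$ gives the inclusions.

Let $P=\sum_i\Z p_i$.
Both $G$ and $P/(L\cap Y)$ are isomorphic to $L/(\Lambda_0\oplus(L\cap Y))$.
By~\eqref{eq:coset}, the lattice $L^+\cap Y$ contains $AL$, and contains $L\cap Y$ with index $2$.
Its covolume is thus $|G|/2$ times that of $P$.
The covolume of $AL=AP$ is $D/2$ times that of $P$.
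\end{proof}

So $G$ is a subgroup of $\Lambda_0^*/\Lambda_0$, and the two groups agree at all primes not dividing $\lambda$.
Note also that if $b_i$ and $b_j$ lie in one class, then $b_i-b_j$ and $p_i-p_j$ are even vectors of $L$.

\begin{lem}\label{lem:parity}
\leavevmode
\begin{enumerate}
\item Each $D|b_i|^2$ is an even integer.
\item If $\lambda$ is even and $n-d+m$ is odd, then $D$ is even.
\item If $\lambda$ and $m$ are odd, then $|G|$ is even and $2|G|$ divides $D$.
\end{enumerate}
\end{lem}
\begin{proof}
The Gram matrix of the $u_i$ is $K=B+\frac12J$, where $J=\mathbf 1\mathbf 1^\top$ and $B$ is a symmetric integer matrix with even diagonal.
Such a matrix is alternating modulo $2$, so its determinant is even when its order is odd.
Writing $\chi$ for characteristic polynomials, we have
\[
2\chi_K=2\chi_B-\mathbf 1^\top\adj(xI-B)\mathbf 1\equiv\tr\adj(xI-B)=\chi_B'\pmod{2\Z[x]} .
\]
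Hence $2\chi_K=x^{n-d}(x-\lambda)^mg(x)$ with $g\in\Z[x]$ and $|g(\lambda)|=D$.
Modulo $2$, a derivative contains only even powers of $x$.
Under the hypotheses of (b) this forces $g(0)$, and with it $g(\lambda)$, to be even.

For (a) we may assume $m\geqslant1$.
Delete row and column $i$ to get matrices $K_i$ and $B_i$ of even order.
The odd powers of $x$ have even coefficients in $\chi_{B_i}$, so the same congruence gives $\chi_{K_i}\in\Z[x]$.
The function $\chi_{K_i}/\chi_K=((xI-K)^{-1})_{ii}$ has only simple poles, and its residue at $\lambda$ is $|b_i|^2/\lambda$.
Thus $\chi_{K_i}=x^{n-d-1}(x-\lambda)^{m-1}f(x)$ with $f\in\Z[x]$, and $|b_i|^2=2f(\lambda)/g(\lambda)$.

In (c), $|G|$ is even by Theorem~\ref{thm:lattices}(a).
The map $y\mapsto((y,u_i))_i$ takes $\Lambda^*$ onto $E=\Z^n\cap\ker(K-\lambda I)$ and multiplies norms by $\lambda$.
So $\det E=\lambda^m|G|/[\Lambda_0^*:\Lambda]$ contains the same power of $2$ as $|G|$.
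Orthogonal projection identifies $\Z^n/E$ with a lattice of determinant $1/\det E$.
The bilinear form $K-\lambda I$ on $\Z^n/E$ therefore has determinant
\[
\delta=\pm\frac{\lambda^{n-d}D}{2\det E}.
\]
Represent a basis of $\Z^n/E$ by vectors of which all but the first have even coordinate sum.
In this basis the $(1,1)$ entry of the form lies in $\frac12\Z$, all other entries are integers, and all other diagonal entries are even.
The cofactor of the $(1,1)$ entry has odd order $n-m-1$, so it is even.
Hence $\delta\in\Z$, and $D/|G|$ is even.
\end{proof}

\subsection{Small glue groups}

If $|G|=q$ is odd and $b\in\Lambda$, then $(b,qb)\in\Z$ and $|qb|^2\in2\Z$.
So all norms in $\Lambda$ are then multiples of $2/q$.

\begin{lem}\label{lem:small}
Suppose $m\geqslant1$.
\begin{enumerate}
\item If $b_i\in\Lambda^*$, in particular if $b_i\in\Lambda_0$, then $b_i=0$.
The group $G$ is nontrivial, and if the class of $b_i$ generates $G$ then $|b_i|^2\notin\Z$.
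\item $D\geqslant3$.
\item If $|G|=2$ and $\lambda\in\{5,7\}$, then $m=1$.
\item If $|G|=3$ and $m\geqslant3$, then $3\lambda m/4$ is an integer not exceeding $n$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A nonzero $b_i\in\Lambda^*$ has norm $1$ or $2$.
Norm $1$ contradicts Lemma~\ref{lem:short}(b).
Norm $2$ contradicts Lemma~\ref{lem:short}(a), applied to $p_i$.
As some $b_i$ is nonzero, $\Lambda$ is not integral, and the other two claims follow.

(b) If $D\leqslant2$, then $|G|=2$ and all $|b_i|^2$ are integers by Lemma~\ref{lem:parity}(a).
This contradicts (a).

For (c) and (d), choose signs so that all nonzero $b_i$ lie in one class.
By (a) and $|b_i|^2<\frac52$, they have a common norm $\alpha$, which is $\frac12$ or $\frac32$ in (c), and $\frac23$ or $\frac43$ in (d).
There are $\lambda m/\alpha$ of them.

(c) Their inner products are half-odd.
If $\alpha=\frac12$ they are all parallel, so $m=1$.
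If $\alpha=\frac32$ and $\mu\geqslant 1$ of them are parallel to a given one, then~\eqref{eq:frame} gives $\frac32\lambda=\frac16\lambda m+2\mu$.
This says $\lambda(9-m)=12\mu$, which is impossible.

(d) If $\alpha=\frac23$, then distinct vectors have inner product $-\frac13$, any three distinct ones sum to zero, and $m\leqslant2$.
So $\alpha=\frac43$.
\end{proof}

\section{Dimensions 19 and 20}\label{sec:1920}

\begin{theorem}\label{thm:1920}
$N(19)\leqslant74$ and $N(20)\leqslant94$.
\end{theorem}

Throughout this section $\lambda=10$ if $d=19$, and $\lambda=12$ if $d=20$.

\subsection{Adding a line}

\begin{lem}\label{lem:complete}
Let $(n,d)$ be $(75,19)$ or $(95,20)$.
There is a vector $u_0$ of norm $\frac52$ with $(u_0,u_i)=\pm\frac12$ for all $i\geqslant1$ and $F+u_0u_0^\top=\lambda I$.
\end{lem}
\begin{proof}
We have $\tr A=-\frac52$, $\tr A^2=\frac{25}4$ and $(u_i,Au_i)=-\frac14$.
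If $r=1$, then $A=-u_0u_0^\top$ for a vector $u_0$ as required.

Suppose $r>1$.
The second elementary symmetric function of the eigenvalues of $A$ vanishes, so $r\ne2$.
If $r=3$, the nonzero eigenvalues are the roots of $2x^3+5x^2\pm D$, and since they are real, $D\leqslant\frac{125}{27}<5$.
By~\eqref{eq:amgm} we have $D\leqslant4$ if $r=4$, $D\leqslant3$ if $r\geqslant5$, and $r\leqslant7$ in any case.
Thus $m\geqslant12$ and $3\lambda m/4>n$.
Lemma~\ref{lem:small}(b),(d) now leave only $D=4$ and $r\leqslant4$.

By Lemma~\ref{lem:parity}(a), every $|p_i|^2$ is at least $\frac12$.
Their sum is $\lambda r-\frac52$.
So $n=75$, $r=4$, and $|p_i|^2=\frac12$ and $|b_i|^2=2$ for all $i$.
By Lemma~\ref{lem:small}(a) the group $G$ is not cyclic, so $G\cong(\Z/2)^2$ and all $(p_i,p_j)$ lie in $\frac12\Z$.
Any two $p_i$ are therefore parallel or orthogonal, which makes each $p_i$ an eigenvector of $A$.
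Its eigenvalue is $(p_i,Ap_i)/|p_i|^2=-\frac12$.
Then $\tr A=-2$, a contradiction.
\end{proof}

\subsection{Nonexistence of 76 lines in $\R^{19}$ and of 96 lines in $\R^{20}$}

We now let $n$, $F$ and $L$ refer to the enlarged system.
Thus $(n,d)$ is $(76,19)$ or $(96,20)$, and $F=\lambda I$.
Since $2L\subseteq L^*$ and $\lambda L^*=FL^*\subseteq L$, the lattice $L$ is unimodular at every prime not dividing $\lambda$.

A \textbf{root} is a lattice vector of norm $2$.
We quote two standard results.

\begin{theorem}[{\cite[Chapter IV]{Serre}}]\label{thm:rational}
Let $V$ be a positive definite quadratic space over $\Q$, and let $a\in\Q$ be positive.
If $\dim V\geqslant4$, then $V$ represents $a$.
If $\dim V=3$, then $V$ is anisotropic at an odd number of primes $p$, and $V$ represents $a$ unless $-a\det V$ is a square in $\Q_p$ for one of these primes.
\end{theorem}

\begin{theorem}[{Niemeier, Venkov; see~\cite[Chapters 16 and 18]{CS}}]\label{thm:niemeier}
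Let $\Gamma$ be a positive definite even unimodular lattice of rank $24$ that has a root.
Then its roots span $\R^{24}$, and all components of its root system have the same Coxeter number.
If the root system is $A_1^{24}=\{\pm\rho_1,\dots,\pm\rho_{24}\}$, then $\Gamma$ consists of the vectors $\frac12\sum a_k\rho_k$ for which $a\in\Z^{24}$ reduces modulo $2$ to a word of the Golay code.
\end{theorem}

\begin{lem}\label{lem:embed}
There is an even unimodular lattice $\Gamma$ of full rank in $\R^{24}\supset\R^d$ that contains a root, a vector $w\perp\R^d$ of norm $6$, and all the vectors $x_i=u_i+\frac12w$.
\end{lem}
\begin{proof}
Adjoin an orthogonal vector $w$ of norm $6$ to $\R^d$.
As $|x_i|^2=4$, $(x_i,w)=3$ and $(x_i,x_j)\in\{1,2\}$ for $i\ne j$, the lattice $M$ generated by $w$ and the $x_i$ is even.
Its rank is at most $21$, so repeated use of Theorem~\ref{thm:rational} embeds it isometrically in $\Q^{24}$.
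Let $V$ be its orthogonal complement.

We claim that $V$ contains a vector $v$ of norm $2$ or $\frac43$.
For $d=19$ this holds because $\dim V=4$.
For $d=20$, the lattice $M$ is unimodular at each prime $p\geqslant5$.
There the ternary space $V$ has unit determinant and trivial Hasse invariant, so it is isotropic.
Hence $V$ is anisotropic at exactly one prime $p$, which is $2$ or $3$.
The numbers $2$ and $\frac43$ lie in different square classes of $\Q_p$, so $V$ represents one of them.

Put $\rho=v$ or $\rho=v+\frac13w$ accordingly.
Then $M'=M+\Z\rho$ is an even lattice with root $\rho$.
Let $\Gamma_0=E_8^3\subset\Q^{24}$ and $\Gamma_1=\{y\in\Gamma_0:(y,M')\subseteq\Z\}$.
As in~\cite{DLY}, take $\Gamma=\Gamma_1+M'$, which is even.
A vector of $\Gamma^*$ lies in $\Gamma_1^*=\Gamma_0+M'$ and pairs integrally with $M'$, so it lies in $\Gamma$.
\end{proof}

\begin{lem}\label{lem:roots}
The root system of $\Gamma$ is $A_1^{24}$, and $w$ is the sum of three mutually orthogonal roots, each orthogonal to $\R^d$.
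\end{lem}
\begin{proof}
Let $\rho$ be a root with $(\rho,w)\ne0$, and let $y$ be its projection to $\R^d$.
Then $|y|^2\leqslant2-(\rho,w)^2/6$ and $(y,u_i)\equiv\frac12(\rho,w)\pmod 1$.
If $(\rho,w)$ were odd, Lemma~\ref{lem:short}(a) would give $|y|^2\geqslant\frac{19}{10}>\frac{11}6$.
So $(\rho,w)=\pm2$, $y\in L^*$ and $|y|^2\leqslant\frac43$.
By Lemma~\ref{lem:short}(b), $y=0$.

An irreducible root system that is not orthogonal to $w$ is spanned by those of its roots that are not orthogonal to $w$.
So the components not orthogonal to $w$ are orthogonal to $\R^d$, and their total rank is at most $24-d\leqslant5$.
On each of them $\frac12w$ projects to a minuscule weight, since its inner products with roots are $0$ and $\pm1$.
The norms of these weights add up to $\frac32$.
Minuscule weights have norm $j(k+1-j)/(k+1)$ in $A_k$, norm $1$ in $D_4$, and norm $1$ or $\frac54$ in $D_5$.
As the Coxeter numbers agree, the components in question form $A_1^3$ or $A_5$.

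In the second case $d=19$ and $A_5$ spans $(\R^d)^\perp$.
Then $\det L$ is $6$ times a rational square, although $L$ is unimodular at $3$.
So the first case holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1920}]
Suppose the theorem fails, and apply Lemmas~\ref{lem:complete}, \ref{lem:embed} and~\ref{lem:roots}.
We may take $w=\rho_{22}+\rho_{23}+\rho_{24}$.
The Golay code has minimum weight $8$, and its words of weight $8$ through three given points induce the lines of a projective plane of order $4$ on the other $21$ points.
We call these lines blocks.
Since $|x_i|^2=4$, the vector $a_i=((u_i,\rho_k))_{k\leqslant21}$ has entries $\pm1$ on a block and $0$ elsewhere.
Also $(a_i,a_j)=\pm1$ for $i\neq j$, so any five of the $a_i$ are linearly independent by diagonal dominance.

The integer matrix $Q=2\lambda I-\sum a_ia_i^\top$ is positive semidefinite and annihilates every $a_i$.
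For a block $\ell$, let $Q_\ell$ be the principal submatrix of $Q$ on $\ell$, and let $n_\ell$ count the $a_i$ supported on $\ell$.
Two blocks meet in exactly one point, so
\[
\tr Q_\ell=10\lambda-n-4n_\ell=24-4n_\ell ,
\]
and only the $a_i$ supported on $\ell$ contribute to the off-diagonal entries of $Q_\ell$.

If $n_\ell\geqslant5$ then $Q_\ell=0$.
This gives $n_\ell=6$ and five mutually orthogonal vectors in $\{\pm1\}^6$.
But the length of three mutually orthogonal $\pm1$-vectors is divisible by $4$.
Hence $n_\ell\leqslant4$ and $n\leqslant84$, so $n=76$ and $\lambda=10$.

Call $\ell$ full if $n_\ell=4$.
Then $Q_\ell$ has rank one and even off-diagonal entries, so $Q_\ell=c\,vv^\top$ with $v\in\Z^5$ primitive, $c\in\Z$ and $c|v|^2=8$.
Being orthogonal to a $\pm1$-vector, $v$ has a positive even number of odd entries.
So $c$ is even and, up to order and signs, $v$ is $(1,1,0,0,0)$ or $(1,1,1,1,0)$.
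In the second case, normalise the four $a_i$ to have last entry $1$.
Up to sign, there are only three possibilities for the first four entries.
Two of the $a_i$ then have inner product $5$ or $-3$, which is false.
Thus the diagonal of $Q$ on a full block is $4,4,0,0,0$.

We have $Q_{kk}=0$ exactly when all five blocks through $k$ are full.
A full block exists because $76>3\cdot21$, and so does such a point $k$.
The blocks through $k$ cover the plane, so every diagonal entry of $Q$ is $0$ or $4$.
A block that is not full has no zero diagonal entry, so it has trace $20$ and $n_\ell=1$.
Therefore $76=\sum_\ell n_\ell\equiv21\pmod3$, a contradiction.
\end{proof}

\section{Dimensions 14 and 16}\label{sec:1416}

We return to the notation of Section~\ref{sec:glue}.

\subsection{Nonexistence of 29 lines in $\R^{14}$}

\begin{theorem}\label{thm:14}
$N(14)=28$.
\end{theorem}

Suppose $(n,d)=(29,14)$, and take $\lambda=5$.
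By~\eqref{eq:frame}, the mean norm of the $b_i$ is $5m/29$.
We first reduce to two glue groups and then exclude each of them.

\begin{lem}\label{lem:14groups}
Either $G\cong\Z/5$ and $m=8$, or $G\cong(\Z/2)^2$ and $m\in\{8,10\}$.
Moreover $|b_i|^2<\frac94$ for all $i$.
\end{lem}
\begin{proof}
Since $\tr A=\frac52$ and $\tr A^2=\frac{37}4$, we have $r\geqslant2$, and $D=3$ if $r=2$.
By~\eqref{eq:amgm} we have $r\leqslant10$, and $D\leqslant2$ if $r\geqslant9$.
So Lemma~\ref{lem:small}(b) and~\eqref{eq:amgm} leave the following possibilities.
\[
\begin{array}{c|ccccccc}
m&6&7&8&9&10&11&12\\\hline
D\text{ at most}&3&5&7&9&10&10&3
\end{array}
\]
Lemma~\ref{lem:small}(a),(c),(d) give $|G|\geqslant4$, so $7\leqslant m\leqslant11$.
Next, $(p_i,Ap_i)=\frac34$.
If $|p_i|^2\leqslant\frac14$, then $A$ has an eigenvalue at least $3$, the others have absolute value at most $\frac12$, and $D<4$.
Hence $|b_i|^2<\frac94$.

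The index $[\Lambda_0^*:\Lambda]$ is a power of $5$.
The $5$-part of $\Lambda_0^*/\Lambda_0$ contributes a real factor to Milgram's sum, because $-1$ is a square modulo every power of $5$.
So if $5\nmid|G|$, the pairing on $G$ is nondegenerate and
\begin{equation}\label{eq:gauss}
\sum_{\gamma\in G}e^{\pi\mathrm i|\gamma|^2}\in\R\,e^{\pi\mathrm i m/4}.
\end{equation}

Suppose $m$ is odd.
Lemma~\ref{lem:parity}(c) gives $|G|=4$, $D=8$ and $m\in\{9,11\}$, and $G$ is cyclic by Theorem~\ref{thm:lattices}(a).
A generator has norm $c/4$ with $c$ odd, and its double has odd norm.
By~\eqref{eq:gauss}, $c\equiv m\pmod4$.
Thus all $|b_i|^2$ are at most $\frac54$ if $m=9$, and at most $\frac74$ if $m=11$.
Both bounds are below the mean.

So $m\in\{8,10\}$.
By Theorem~\ref{thm:lattices}(a), $G$ has even $2$-rank, and $|G|\equiv(-1)^{m/2}\pmod4$ if $|G|$ is odd.
Apart from the cases in the statement, this leaves only $m=10$ with $G\cong\Z/7$ or $G\cong\Z/4\times\Z/2$.
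For $\Z/7$, Lemma~\ref{lem:small}(a) gives $|b_i|^2\leqslant\frac{12}7<\frac{50}{29}$ for all $i$, again below the mean.

In the last case, nondegeneracy makes $G$ an orthogonal sum $\langle\gamma\rangle\oplus\langle\varepsilon\rangle$ of groups of orders $4$ and $2$, with $4|\gamma|^2$ and $2|\varepsilon|^2$ odd.
No nonzero class has even norm, and at most one pair of opposite classes has norm $\frac74$.
So each $|b_i|^2$ is either $\frac74$ or at most $\frac32$.
As the sum is $50$, at least $26$ of them equal $\frac74$, and we may take these $b_i$ in one class.
The corresponding $p_i$ have norm $\frac34$, and distinct ones have inner product $-\frac14$.
They therefore take at most four values, and one value $p$ occurs at least $7$ times.
Then $\sum_j(p,p_j)^2\geqslant(7\cdot9+19)/16>\frac92$, contrary to~\eqref{eq:frame}.
\end{proof}

\begin{lem}\label{lem:14five}
The group $G$ is not $\Z/5$.
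\end{lem}
\begin{proof}
Otherwise the two pairs of nonzero classes have norms $\frac45,\frac65$ or $\frac25,\frac85$.
The norms of the $29$ vectors $b_i$ sum to $40$, so the second option holds.
The numbers of $b_i$ of norms $\frac85$ and $\frac25$ are then $24$ and $4$, or $25$ and $0$.

In the first case the four short vectors all equal $\pm b$ for some $b$, and their inner products with the long ones are $\pm\frac15$ or $\pm\frac45$.
By~\eqref{eq:frame}, $50=25\sum_j(b,b_j)^2\equiv16+24\pmod{15}$, which is false.

In the second case, put the $25$ nonzero $b_i$ in one class.
The other four $u_j$ lie in $Y$.
The $25$ vectors $p_i$ have norm $\frac9{10}$, and distinct ones have inner product $-\frac1{10}$.
If one of them occurs $\mu$ times, then~\eqref{eq:frame} reads
\[
\frac{21}4=\frac{81\mu+(25-\mu)}{100}+1,
\]
so $\mu=5$.
Thus they take five values $q_1,\dots,q_5$, with Gram matrix $I-\frac1{10}J=(I+\frac15J)^{-1}$.
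These span a hyperplane of the $6$-dimensional space $Y$.

For each of the other four vectors $u$, let $s=((u,q_k))_k\in\{\pm\frac12\}^5$, and choose the sign of $u$ so that $t=\sum s_k>0$.
Let $h$ be the coordinate of $u$ normal to the hyperplane.
Then
\[
(u,u')=(s,s')+\tfrac15tt'+hh',\qquad h^2=\tfrac54-\tfrac15t^2\in\{0,\tfrac45,\tfrac65\},
\]
and $h=0$ exactly when $s$ is constant.
Suppose $u\ne u'$ and $hh'\ne0$.
As $hh'$ is rational we have $t=t'$ and $h'=\pm h$.
The minus sign would leave a factor $5$ in the denominator of $(u,u')$.
So $(u,u')=(s,s')+\frac54$, and $(s,s')\leqslant-\frac34$.
Three vectors of norm $\frac54$ cannot have all inner products this small, so at most two of the four vectors $s$ are nonconstant.
Hence some nonzero $y=\sum c_kq_k$ with $\sum c_k=0$ is orthogonal to all four vectors $u$.
Then $Fy=5\sum(y,q_k)q_k=5y$, which contradicts $y\in Y$.
\end{proof}

\begin{lem}\label{lem:14four}
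The group $G$ is not $(\Z/2)^2$.
\end{lem}
\begin{proof}
Suppose it is.
By nondegeneracy, the norms modulo $2$ of the three nonzero classes are, in a suitable order, one of
\[
(1,1,1),\quad(\tfrac12,\tfrac12,1),\quad(\tfrac32,\tfrac32,1),\quad(\tfrac12,\tfrac32,2),\quad(2,2,1).
\]
These are also the actual norms of the $b_i$ in those classes.
The mean norm exceeds $1$, which excludes the first two triples.
For the third, \eqref{eq:gauss} gives $m=10$, and the mean exceeds $\frac32$.

Let $n_1,n_2,n_3$ count the $b_i$ in the three classes.
At least two of these numbers are positive.
All $2b_i$ and $2p_i$ are even vectors of $L$.
If $v\in\{b_i,p_i\}$ has norm $\frac12$, then $(v,u_j)\in\{0,\pm\frac12\}$ for all $j$, since $(v,u_j)=\pm1$ would make $u_j\mp2v$ an odd vector of norm $\frac12$.
Exactly one of $(b_i,b_j)$ and $(p_i,p_j)$ is half-odd, and the other is an integer.
So by~\eqref{eq:frame}, the number of $j$ with $(b_i,b_j)$ half-odd is $10$ if $|b_i|^2=\frac12$, and $29-13=16$ if $|b_i|^2=2$.

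\emph{Norms $(\frac12,\frac32,2)$.}
Here $n_1+3n_2+4n_3\in\{80,100\}$.
Also $n_1+n_3=10$ if $n_1>0$, and $n_1+n_2=16$ if $n_3>0$.
If $n_3=0$, then $n_1=10$ and $3n_2\in\{70,90\}$.
If $n_1,n_3>0$, then $n_3\leqslant 9$ and $6n_3\in\{52,72\}$.
Both are impossible, so $n_1=0$, $n_2=16$ and $n_3\in\{8,13\}$.
For $b_i$ in the second class, \eqref{eq:frame} now writes $30=4\sum_j(b_i,b_j)^2$ as a sum of $24$ or $29$ odd squares.
This fails modulo $8$.

\emph{Norms $(2,2,1)$.}
Here $2n_1+2n_2+n_3\in\{40,50\}$, and half-odd inner products occur exactly between distinct nonzero classes.
We may assume $n_1>0$, so that $n_2+n_3=16$.
The $p_i$ belonging to the third class are orthogonal to those belonging to the first two.

If $n_2>0$, then also $n_1+n_3=16$, and so $n_1=n_2=n_3=8$.
For $b_i$ in the third class, \eqref{eq:frame} writes $33=4\sum_j(p_i,p_j)^2$ as a sum of $13$ odd squares.
This also fails modulo $8$.

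Therefore $n_2=0$, $n_3=16$, $n_1=12$ and $m=8$.
By~\eqref{eq:frame}, each unit vector $b_i$ of the third class is parallel to one other and orthogonal to the rest of that class.
These vectors contribute $2I$ to $F|_U$, so the first class contributes $3I$.
Choose signs so that all $p_i$ of the first class equal one vector $p$ of norm $\frac12$.
The $b_i$ of that class have Gram matrix $2I-X$, where $X$ is the adjacency matrix of a graph, and $(2I-X)^2=3(2I-X)$.
Thus $X^2=X+2I$, and the graph contains a triangle.
Its three vectors $b_i$ sum to zero, so $3p\in L$.
Since $2p\in L$, we get $p\in L$, contrary to Lemma~\ref{lem:short}(a).
\end{proof}

Lemmas~\ref{lem:14groups}--\ref{lem:14four} show that $\R^{14}$ does not contain $29$ equiangular lines, which proves Theorem~\ref{thm:14}.

\subsection{Nonexistence of 41 lines in $\R^{16}$}

\begin{theorem}\label{thm:16}
$N(16)=40$.
\end{theorem}

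Suppose $(n,d)=(41,16)$.
We use both $\lambda=6$ and $\lambda=7$, and write $m_\lambda$ and $D_\lambda$ for the corresponding values of $m$ and $D$.

\begin{lem}\label{lem:16mult}
We have $m_6\geqslant3$ and $m_7\geqslant2$.
\end{lem}
\begin{proof}
By~\eqref{eq:amgm}, $m_6\leqslant2$ would give $D_6<1$, and $m_7=1$ would give $D_7<3$.
Both are impossible.

Suppose $m_7=0$, and take $\lambda=7$.
Then~\eqref{eq:amgm} gives $D_7=1$, so $AL=L^+$ by Lemma~\ref{lem:glue}, and $A^{-1}u_i\in L$.
By~\eqref{eq:coset}, $2(A-A^{-1})u_i$ is an odd vector of $L$, so its norm is at least $\frac52$.
Summing over $i$ gives
\begin{equation}\label{eq:inverse}
\tr\bigl(F(A-A^{-1})^2\bigr)\geqslant41\cdot\tfrac58>25 .
\end{equation}
The $16$ eigenvalues $x_j$ of $A^2$ have sum $\frac{61}4$ and product $\frac14$.
For $\varphi(x)=x-1-\log x\geqslant0$ we get $\sum\varphi(x_j)=\varphi(\frac14)<0.64$, and so every $x_j\geqslant\frac14$.
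On $[\frac14,\infty)$ the function $4\varphi(x)-(x+x^{-1}-2)$ is nonnegative: it is positive at $\frac14$, vanishes at $1$, and has derivative $(3x-1)(x-1)/x^2$.
By Table~\ref{tab:traces}, the eigenvalues of $F$ are at most $\frac{19}2$.
The trace in~\eqref{eq:inverse} is therefore less than $38\cdot0.64<25$, a contradiction.
\end{proof}

\begin{lem}\label{lem:16D}
We have $D_6\geqslant4$ and $D_7\geqslant3$.
If $D_7=3$ then $m_7=2$, and if $m_7$ is odd then $D_7\geqslant8$.
\end{lem}
\begin{proof}
Both numbers are at least $3$ by Lemma~\ref{lem:small}(b).
If $D_6=3$, then $m_6$ is even by Lemma~\ref{lem:small}(d), which contradicts Lemma~\ref{lem:parity}(b).
The last claim follows from Lemmas~\ref{lem:parity}(c) and~\ref{lem:small}(c).

Suppose $D_7=3$ and $m_7\geqslant3$.
Lemma~\ref{lem:small}(d) gives $m_7=4$.
Then $\det\Lambda_0=3\cdot7^j\equiv1\pmod4$, so $j\geqslant1$ and $\det\Lambda^*=9/\det\Lambda_0\leqslant\frac37$.
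By Hermite's inequality, $\Lambda^*$ has a nonzero vector of norm at most $(4/3)^{3/2}(3/7)^{1/4}<\frac{10}7$.
This contradicts Lemma~\ref{lem:short}(b).
\end{proof}

The operator $H=2F-13I$ has $\tr H=-3$, $\tr H^2=39$ and $(u_i,Hu_i)=0$.
Its eigenvalues $-1$ and $1$ have multiplicities $m_6$ and $m_7$.
Let $\tau_1,\dots,\tau_k$ be its other eigenvalues.

\begin{lem}\label{lem:16two}
We have $k=2$.
\end{lem}
\begin{proof}
Put $f(x)=\prod(x-\tau_j)$, $t=\sum\tau_j$ and $\beta_j=(\tau_j^2-1)/4\geqslant-\frac14$.
Then
\begin{equation}\label{eq:f}
t=13-k-2m_7,\qquad\sum\tau_j^2=23+k,\qquad|f(-1)|=2^{k-1}D_6,\qquad|f(1)|=2^{k-1}D_7 .
\end{equation}
So $\sum\beta_j=\frac{23}4$ and $\prod|\beta_j|=D_6D_7/4\geqslant3$.
Positive numbers with sum $s$ have product at most $e^{s/e}$.
If $\nu\geqslant1$ of the $\beta_j$ were negative, we would get
\[
\prod|\beta_j|\leqslant4^{-\nu}e^{(23+\nu)/(4e)}\leqslant\tfrac14e^{6/e}<3 .
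\]
Hence all $\beta_j$ are positive, $f(1)$ and $f(-1)$ have the same sign, and $12\leqslant D_6D_7\leqslant4\,(23/(4k))^k$.
It follows that $k\leqslant4$.
Also $k\ne1$, since $24$ is not a square.

Suppose $k=3$.
Then $D_6D_7\leqslant28$, so $m_7$ is even by Lemma~\ref{lem:16D}.
As $t^2\leqslant78$, we have $t\in\{\pm2,\pm6\}$.
If $t=\pm2$, then $D_6,D_7\geqslant4$, while $f(1)-f(-1)=t^2-24$ gives $|D_6-D_7|=5$.
This makes $D_6D_7\geqslant36$.
If $t=\pm6$, then $\pm f(\pm x)=x(x-1)(x-5)+c$ for some $c$.
Its roots are real, so $|c-6|<8$.
Then $16D_6D_7=|c(c-12)|\leqslant36$, which is too small.

Suppose $k=4$.
Then $D_6D_7\leqslant17$.
By Lemma~\ref{lem:16D}, either $D_6=D_7=4$, or else $D_7=3$, $D_6\leqslant5$ and $t=5$.
Computing $f(1)+f(-1)$ gives
\[
f(0)=\pm4(D_6+D_7)+\tfrac12(25-t^2),
\]
which is a multiple of $4$ because $t$ is odd.
On the other hand $f(0)^2=\prod(1+4\beta_j)$.
The geometric mean is superadditive and at most the arithmetic mean, so
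\[
\bigl(1+4(D_6D_7/4)^{1/4}\bigr)^2\leqslant|f(0)|\leqslant(27/4)^2<46 .
\]
In the first case the lower bound is $33+8\sqrt2>44$, which leaves no multiple of $4$.
In the second case it exceeds $39$, while $|f(0)|\leqslant32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:16}]
With $k=2$, equation~\eqref{eq:f} gives
\[
2\leqslant m_7\leqslant9,\qquad D_6=|(m_7-6)^2-6|,\qquad D_7=|(m_7-5)^2-6| .
\]
Lemma~\ref{lem:16D} leaves two cases:
\[
\begin{array}{ccccc}
m_6&m_7&D_6&D_7&(\tau_1,\tau_2)\\\hline
12&2&10&3&(3,4)\\
8&6&6&5&(3,-4)
\end{array}
\]
Let $\alpha_i,\alpha_i',\xi_i,\eta_i$ be the norms of the projections of $u_i$ to the eigenspaces of $H$ for $-1,1,\tau_1,\tau_2$.
Then
\[
\alpha_i+\alpha_i'+\xi_i+\eta_i=\tfrac52,\qquad-\alpha_i+\alpha_i'+3\xi_i+\tau_2\eta_i=0,
\]
and $D_6\alpha_i$ and $D_7\alpha_i'$ are even integers by Lemma~\ref{lem:parity}(a).

In the first case $\xi_i=10-5\alpha_i-3\alpha_i'$ is an integer, and $2\alpha_i'+4\xi_i+5\eta_i=\frac52$.
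So $\xi_i=0$ for all $i$, although the $u_i$ span $\R^{16}$.

In the second case $3\alpha_i+\frac52\alpha_i'=\frac{55}8-2\xi_i-\frac{15}4\eta_i$ is an integer, so it is at most $6$.
By~\eqref{eq:frame} its sum over $i$ is $3\cdot48+\frac52\cdot42=249>6\cdot41$.
This contradiction completes the proof.
\end{proof}

Theorems~\ref{thm:1920}, \ref{thm:14} and~\ref{thm:16} together give Theorem~\ref{thm:main}.

\section{A concluding remark}

The lemmas of Section~\ref{sec:glue} use only that $n>d$ is odd and that the eigenvalues of $F$ lie strictly between $0$ and $n/2$.
They therefore apply to $49$ lines in $\R^{17}$, which were excluded by computer in~\cite{GSY2}.
There $\tr\bigl((F-7I)(F-8I)\bigr)=\frac{35}4$, compared with $\frac{23}4$ for the analogous trace in dimension $16$, so larger glue groups must be considered.
We have not carried out that analysis.

\end{document}
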